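\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}^2}
\def\ep{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Non-existence of self-similar steady flows]
{Non-existence of self-similar solutions of the steady-state Navier--Stokes equations with large external forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Navier--Stokes equations in $\R^3$ with scale invariant forces of arbitrary size. We construct a force, smooth outside the origin and with zero mean on spheres, for which there is no self-similar solution in $L^{3,\infty}$. No symmetry and no bound is imposed on the solution. This contrasts with the case of small forces, and with all dimensions $n\ge4$. As a consequence, there is a smooth force of size $O(|x|^{-3})$ none of whose solutions has a self-similar profile at infinity.

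We also prove existence, for forces directed along $x$, under an explicit one-sided bound that is optimal among centrally symmetric flows.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the stationary Navier--Stokes system in the whole space $\R^3$,
\begin{equation}\label{SNS}
\left\{
\begin{aligned}
&\nabla\cdot(U\otimes U)+\nabla P=\Delta U+f\\
&\nabla\cdot U=0,
\end{aligned}
\right.
\end{equation}
with velocity $U$, pressure $P$ and external force $f$. The system is invariant under $U\mapsto\lambda U(\lambda\cdot)$, $f\mapsto\lambda^3f(\lambda\cdot)$. If $f$ is homogeneous of degree $-3$, one therefore looks for \emph{self-similar} solutions, that is, solutions homogeneous of degree $-1$. They are the natural candidates for describing point singularities and the far field of general flows. We deal with three questions.

The first is how large a force can be and still produce such a solution. For forces directed along $x$, we prove existence under an explicit one-sided bound, whatever point force is added at the origin. The bound is optimal among centrally symmetric flows.

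The second is whether a self-similar solution always exists once every symmetry assumption on it is dropped. Our main result, Theorem~\ref{main}, answers this negatively.

The third is what remains of the small data theory for the forces of Theorem~\ref{main}. We show that unique solvability in $L^{3,\infty}$ fails, and that no solution has a self-similar asymptotic profile.

\medskip
Bjorland, Brandolese, Iftimie and Schonbek \cite{BBIS} solved \eqref{SNS} when $\Delta^{-1}f$ is small in $L^{3,\infty}$, and studied the decay and the stability of the solution. Their solution is unique among small ones, so it is self-similar when $f$ is scale invariant. For small forces that are asymptotically homogeneous and have zero mean on spheres, Decaster and Iftimie \cite{DI} proved that the far field is a self-similar solution. When $f$ vanishes outside the origin, the self-similar solutions are those of Landau, by a theorem of \v Sver\'ak \cite{Sve}. They describe small exterior flows \cite{KS} and small point singularities \cite{MT}.

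In higher dimensions smallness is not needed. Self-similar solutions exist for every sufficiently regular $(-3)$-homogeneous force. This is due to Shi \cite{Shi} for $n=4$, to Bang, Gui, Liu, Wang and Xie \cite{BGLWX} for $4\le n\le16$, and to Gui, Liu, Wang and Xie \cite{GLWX} in all remaining dimensions.

For $n=3$ the closest earlier work is again \cite{Shi}. There the \emph{axisymmetric} problem, which is a system of ordinary differential equations, is solved for small forces and is shown to have no solution for certain large ones. That result leaves room for solutions which break the symmetry of the force. To our knowledge, no force with zero mean on spheres was known for which all self-similar solutions are excluded.

\medskip
Our proofs start from \v Sver\'ak's reduction to the sphere. We observe that the radial velocity, shifted by a suitable constant, is a \emph{nonnegative} density solving a stationary Keller--Segel system with a source. Several tools then come from that subject: symmetrization of the nonlinear term \cite{Del,SS}, regularity under small local mass \cite{JL,SS}, and the critical mass $8\pi$. The main new ingredient is that \emph{convex} test functions give a signed identity. It shows that a strong force pushing outward along both halves of an axis confines the outflow to a single half-plane bounded by that axis. Such a flow carries a net momentum which the force does not supply.

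We do not decide whether our forces admit solutions in $L^{3,\infty}$ that are not scale invariant. We also do not settle the question of the energy equality for large forces, recalled in \cite{BBIS}.

Section~\ref{sec2} contains the existence theorem and the lemmas used throughout. Section~\ref{sec3} proves non-existence, and Section~\ref{sec4} draws the consequences.

\subsection{Notations}

\subsubsection{Forces and solutions}
A function $K\in C^\infty(\S)$ is called \emph{admissible} if $K\ge0$ and $\int_{\S}K(x)\,x\,dx=0$. For such a $K$ and for $b\in\R^3$ we set
\[
f_{K,b}=\mathrm{p.v.}\ K\Bigl(\frac{x}{|x|}\Bigr)\frac{x}{|x|^4}+b\,\delta_0 ,
\]
the principal value being taken over spheres. Adding a constant to $K$ changes this force by a gradient, so the condition $K\ge0$ is only a normalization. We write $\overline K$ for the mean value of $K$, and define $c=c(K)\ge2$ by
\begin{equation}\label{defc}
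c(c-2)=\overline K .
\end{equation}

A \emph{solution} of \eqref{SNS} is a divergence-free $U\in L^2_{\rm loc}(\R^3)$ that satisfies the equations when tested against divergence-free fields in $C^\infty_0(\R^3)$. It is \emph{self-similar} if it belongs to $L^{3,\infty}$ and is homogeneous of degree $-1$. A field of this homogeneity is in $L^{3,\infty}$ if and only if it is in $L^3_{\rm loc}(\R^3\setminus\{0\})$. Solutions of class $L^3_{\rm loc}$ are smooth wherever the force is smooth \cite{KK}. Hence self-similar solutions with force $f_{K,b}$ are smooth outside the origin.

\subsubsection{Other notations}
In Sections~\ref{sec2} and~\ref{sec3}, integrals, norms and the operators $\nabla$, $\dive$, $\Delta$ applied to functions on $\S$ refer to the unit sphere. The Euclidean gradient is denoted by $D$. We put $\rho=(x_1^2+x_2^2)^{1/2}$ and $B_d(x_0)=\{x\in\S\colon|x-x_0|<d\}$. For a function $\mu$ we write $\mu(E)=\int_E\mu$. We fix a smooth $\theta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Unless stated otherwise, $A\lesssim B$ means $A\le CB$ with an absolute constant $C$.

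\section{Self-similar solutions in $L^{3,\infty}(\R^3)$}\label{sec2}

If $K$ is even and $b=0$, the force is odd. It is then natural to look for odd, or centrally symmetric, flows: $U(-x)=-U(x)$.

\begin{theorem}\label{exist}
Let $K$ be admissible.
\begin{itemize}
\item If $\overline K\le8$, then for every $b\in\R^3$ there is a self-similar solution with force $f_{K,b}$. If $K$ is even and $b=0$, it can be chosen odd.
\item If $\overline K>8$, $K$ is even and
\begin{equation}\label{crit}
(c-4)\int Kx_3^4>12c\int K(1-x_3^2),
\end{equation}
then there is no odd self-similar solution with force $f_{K,0}$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $\overline K>8$ means $c>4$. For each such value of $\overline K$, condition \eqref{crit} holds if $K$ is supported close enough to the poles $\pm e_3$. So the constant $8$ cannot be improved for odd flows. The first part assumes no symmetry of $K$, and no bound on $\sup K$ or on $b$.
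\end{remark}

\begin{remark}
The theorem applies to any smooth $(-3)$-homogeneous force with zero mean on spheres and $x\cdot\curl f=0$. Indeed, its tangential part on $\S$ is a gradient $\nabla\Psi$, and subtracting $D(|x|^{-2}\Psi(x/|x|))$ leaves a force directed along $x$.
\end{remark}

We need four lemmas. The first one is the reduction of \cite{Sve}, carried out with a force, together with a sign property.

\begin{lemma}\label{red}
Let $K$ be admissible. The self-similar solutions with force $f_{K,b}$ are the fields given on $\S$ by $U=\nabla\varphi+wx$, where $w$ and $\varphi$ are smooth, have zero mean, and satisfy $-\Delta\varphi=w$ and
\begin{gather}
-\Delta w-2w+\dive(w\nabla\varphi)=K-\overline K,\label{eqw}\\
b=\int\Bigl(w^2+3w-\frac12|\nabla\varphi|^2\Bigr)x .\label{eqb}
\end{gather}
The function $\mu=w+c$ satisfies
\begin{equation}\label{KS}
-\Delta\mu+\dive(\mu\nabla\varphi)+(c-2)\mu=K,\qquad\mu\ge0,\qquad\int\mu=4\pi c .
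\end{equation}
Moreover,
\begin{equation}\label{bapprox}
\Bigl|b-\int\mu^2x\Bigr|\lesssim c^2\log\bigl(2+\|\mu\|_{L^2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Outside the origin $DP$ is homogeneous of degree $-3$, so $P$ can be taken homogeneous of degree $-2$. On $\S$ write $U=v+wx$ with $v$ tangent. Let $g$ be the scalar curl of $v$, and let $q=P+\frac12|U|^2$. Incompressibility reads $\dive v+w=0$. On $\S$ we have
\begin{align*}
\curl U&=gx-x\times\nabla w,\\
U\times\curl U&=-g\,x\times v-(v\cdot\nabla w)x+w\nabla w,\\
\curl\curl U&=-(\Delta w)x-\nabla w-x\times\nabla g .
\end{align*}
The momentum equation $D(P+\frac12|U|^2)=U\times\curl U-\curl\curl U+f$ thus becomes
\begin{equation}\label{sph}
\nabla\bigl(q-\tfrac12w^2-w\bigr)=x\times(\nabla g-gv),\qquad-\Delta w+v\cdot\nabla w-2q=K .
\end{equation}

The curl of the first equation shows that $g$ is orthogonal to the range of $\Delta+v\cdot\nabla$. This operator has index zero. By the maximum principle its kernel consists of the constants, and its range contains no nonzero constant. So every smooth function is the sum of an element of the range and a constant. As $\int g=0$, we get $g=0$.

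Hence $v=\nabla\varphi$, and $q-\frac12w^2-w$ is constant. Since $\dive(w\nabla\varphi)=\nabla\varphi\cdot\nabla w-w^2$, the second equation in \eqref{sph} shows that the constant is $-\overline K/2$, and gives \eqref{eqw}. These steps can be reversed.

The stress $U\otimes U+PI-DU$ is locally integrable in $\R^3$. Its distributional divergence is $f_{K,b}$, where $b$ is its flux through $\S$. Using $\partial_rU=-U$ and $P=w-\frac12|\nabla\varphi|^2-\frac12\overline K$ on $\S$, this flux is
\[
b=\int(w+1)\nabla\varphi+\Bigl(w^2+2w-\frac12|\nabla\varphi|^2\Bigr)x .
\]
If $l$ is the restriction of a linear function, its Hessian on $\S$ is $-l$ times the metric. Hence $\int\nabla\varphi\cdot\nabla l=\int wl$ and
\begin{equation}\label{orth}
\int w\nabla\varphi\cdot\nabla l=\int\Bigl(\nabla^2l(\nabla\varphi,\nabla\varphi)-\frac12|\nabla\varphi|^2\Delta l\Bigr)=0 .
\end{equation}
This proves \eqref{eqb}.

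The equation in \eqref{KS} follows from \eqref{eqw} and \eqref{defc}. At a minimum point of $w$, \eqref{eqw} gives $w^2+2w\le\overline K-K\le c(c-2)$. This means $(w+c)(w+2-c)\le0$, so $w\ge-c$.

Finally, the Green representation on $\S$ reads
\begin{equation}\label{green}
\varphi(x)=\frac1{4\pi}\int\log\Bigl(\frac2{1-x\cdot y}\Bigr)\mu(y)\,dy-c .
\end{equation}
Split the integral at $|x-y|=(2+\|\mu\|_{L^2})^{-1}$ and apply the Cauchy--Schwarz inequality to the inner part. This gives $\varphi\lesssim c\log(2+\|\mu\|_{L^2})$. Since $\int|\nabla\varphi|^2=\int\mu\varphi$, estimate \eqref{bapprox} follows from \eqref{eqb}.
\end{proof}

In the next three lemmas $\mu$ is as in Lemma~\ref{red}. Given $\chi\in C^{1,1}(\S)$, let $h(x)=|x|\chi(x/|x|)$ and
\[
k_h(x,y)=\frac{\bigl(Dh(x)-Dh(y)\bigr)\cdot(x-y)}{|x-y|^2},\qquad x,y\in\S .
\]
This kernel is bounded by the Lipschitz constant of $Dh$ on $\S$, and by $2\sup|Dh|/|x-y|$. It is nonnegative if $h$ is convex.

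\begin{lemma}\label{ident}
For every $\chi\in C^{1,1}(\S)$,
\begin{equation}\label{id}
\frac1{4\pi}\iint k_h(x,y)\mu(x)\mu(y)=\int K\chi+\int\mu\,(\Delta+2)\chi .
\end{equation}
In particular, let $a$ be a unit vector, $s=x\cdot a$, $s'=y\cdot a$ and $F\in C^{1,1}([-1,1])$. Then
\begin{multline}\label{idz}
\frac1{4\pi}\iint\frac{(F'(s)-F'(s'))(s-s')}{|x-y|^2}\mu(x)\mu(y)\\
=\int KF(s)+\int\mu\,(1-s^2)F''(s)-(c-2)\int\mu\,\bigl(F(s)-sF'(s)\bigr).
\end{multline}
\end{lemma}

\begin{proof}
Testing \eqref{KS} with $\chi$ gives $\int K\chi+\int\mu(\Delta+2)\chi=\int\mu\,(c\chi-\nabla\varphi\cdot\nabla\chi)$. By \eqref{green},
\begin{equation}\label{drift}
\nabla\varphi(x)\cdot\nabla\chi(x)=\frac1{4\pi}\int\frac{\nabla\chi(x)\cdot y}{1-x\cdot y}\,\mu(y)\,dy .
\end{equation}
Now $Dh=\chi x+\nabla\chi$, $\int\mu=4\pi c$ and $|x-y|^2=2(1-x\cdot y)$. Therefore
\[
(c\chi-\nabla\varphi\cdot\nabla\chi)(x)=\frac1{2\pi}\int\frac{Dh(x)\cdot(x-y)}{|x-y|^2}\,\mu(y)\,dy .
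\]
Symmetrizing in $x$ and $y$ gives \eqref{id}.

For $\chi=F(s)$, put $G=F-sF'$. Then $Dh=F'a+Gx$ and $(\Delta+2)\chi=(1-s^2)F''+2G$. The term $Gx$ contributes $\frac12(G(s)+G(s'))$ to $k_h$, and \eqref{idz} follows.
\end{proof}

\begin{lemma}\label{atom}
Let $x_0\in\S$, $0<d\le\frac12$ and $B=B_d(x_0)$. Set $g_d(y)=d/|y-x_0|$ outside $B$ and $g_d=0$ in $B$. Then
\[
\mu(B)\,\bigl|\mu(B)-8\pi\bigr|\lesssim c^2d^2+c\int g_d\,\mu .
\]
\end{lemma}

\begin{proof}
Use \eqref{id} with $\chi=(1-x\cdot x_0)\,\theta(|x-x_0|/d)$. We have $0\le\chi\le2d^2$. The field $Dh$ is supported in $\overline B_{2d}(x_0)$, has size $O(d)$, and has Lipschitz constant $O(1)$. In $B$ we have $Dh=x-x_0$. So $k_h=1$ on $B\times B$ and $(\Delta+2)\chi=2$ in $B$. Outside these sets, $|k_h|\lesssim g_d(x)+g_d(y)$ and $|(\Delta+2)\chi|\lesssim g_d$.
\end{proof}

The last lemma is a regularity estimate in caps of small mass. It is important that its constants do not depend on the total mass $4\pi c$.

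\begin{lemma}\label{reg}
There is an absolute constant $\ep_0\in(0,1)$ with the following property. Let $a$ be a unit vector, $s_0\in\R$ and $0<\ell\le1$. If $\mu(\{x\cdot a<s_0+\ell\})\le\ep_0$, then
\[
\int_{\{x\cdot a\le s_0\}}\mu^2+\Bigl(\int_{\{x\cdot a\le s_0\}}\mu^3\Bigr)^{1/2}\lesssim\Gamma:=\ell^{-2}+c\,\ell^{-1}+(\sup K)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $s=x\cdot a$, $s'=y\cdot a$ and $m=\mu(\{s<s_0+\ell\})$. Let $\zeta=\zeta(s)$ be smooth and nonincreasing, equal to $1$ for $s\le s_0$ and to $0$ for $s\ge s_0+\ell$, with $|\zeta'|\lesssim\ell^{-1}$ and $|\zeta''|\lesssim\ell^{-2}$. Set
\[
X=\int\mu^3\zeta^6,\qquad Y=\int|\nabla\mu|^2\zeta^6 .
\]
Multiply \eqref{KS} by $\mu\zeta^6$, use $\Delta\varphi=c-\mu$, and drop the nonnegative term $(\frac32c-2)\int\mu^2\zeta^6$. We obtain
\[
Y\le\frac12X+\frac12\int\mu^2\bigl(\Delta\zeta^6+\nabla\varphi\cdot\nabla\zeta^6\bigr)+m\sup K .
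\]
By \eqref{drift},
\[
\nabla\varphi\cdot\nabla s=cs+\frac1{2\pi}\int\frac{s'-s}{|x-y|^2}\mu(y)\,dy\ge-c-\frac1{2\pi}\int_{\{s'<s\}}\frac{\mu(y)}{|x-y|}\,dy .
\]
Recall that $\zeta'\le0$ and that $\zeta(s)\le\zeta(s')$ for $s'<s$. Hence
\[
\Delta\zeta^6+\nabla\varphi\cdot\nabla\zeta^6\lesssim\zeta^4\bigl(\Gamma+\ell^{-1}I(\zeta\mu)\bigr),
\]
where $I$ is the integral operator on $\S$ with kernel $|x-y|^{-1}$.

The H\"older and Hardy--Littlewood--Sobolev inequalities give
\[
\int\mu^2\zeta^4\le m^{1/2}X^{1/2},\qquad\|I(\zeta\mu)\|_{L^3}\lesssim\|\zeta\mu\|_{L^{6/5}}\le m^{3/4}X^{1/12}.
\]
As $m\le1$, it follows that
\[
Y\lesssim X+\Gamma X^{1/2}+\ell^{-1}X^{3/4}+\sup K\lesssim X+\Gamma^2 .
\]

Next apply the embedding $W^{1,1}(\S)\subset L^2(\S)$ to $\mu^{3/2}\zeta^3$. This yields
\[
X^{1/2}\lesssim\int\mu^{1/2}\zeta^3|\nabla\mu|+\ell^{-1}\int\mu^{3/2}\zeta^2\lesssim m^{1/2}Y^{1/2}+\ell^{-1}X^{1/4}.
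\]
Thus $X\lesssim mY+\ell^{-4}\lesssim mX+\Gamma^2$. If $\ep_0$ is small, we get $X\lesssim\Gamma^2$, and then $\int\mu^2\zeta^4\lesssim\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
We use the Leray--Schauder degree in the space of continuous functions on $\S$ with zero mean. Let $R$ be the inverse of $-\Delta-2$ on the orthogonal complement of the spherical harmonics of degree at most one. For $0\le\tau\le1$ define
\[
T_\tau w=R\bigl[\tau(K-\overline K)-\dive(w\nabla\varphi)\bigr]+\frac x{4\pi}\cdot\Bigl(\tau b-\int\bigl(w^2-\tfrac12|\nabla\varphi|^2\bigr)y\,dy\Bigr),
\]
where $-\Delta\varphi=w$. The argument of $R$ lies in the required complement by \eqref{orth}. The map $(\tau,w)\mapsto T_\tau w$ is continuous and sends bounded sets to bounded sets of $W^{1,3}(\S)$, so it is compact. Its fixed points are smooth. They are exactly the solutions of \eqref{eqw}--\eqref{eqb} with data $(\tau K,\tau b)$.

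For $\tau=0$ the only fixed point is $w=0$. Indeed, by \cite{Sve} a nonzero self-similar flow that is unforced outside the origin is a Landau solution, and these have $b\ne0$. As $T_0$ is quadratic, this fixed point has index one. It remains to bound the fixed points uniformly in $\tau$.

Suppose that $w_n=T_{\tau_n}w_n$ and $\|w_n\|_{L^\infty}\to\infty$. Let $c_n=c(\tau_nK)\in[2,4]$ and $\mu_n=w_n+c_n$. Along a subsequence, $\tau_n\to\tau$ and $\mu_n$ converges weakly to a measure $\mu_\infty$ of mass at most $16\pi$.

Pass to the limit in Lemma~\ref{atom}, for radii $d$ such that $\mu_\infty(\partial B_d(x_0))=0$, and then let $d\to0$. We find that every atom of $\mu_\infty$ has mass exactly $8\pi$. By Lemma~\ref{reg}, $\mu_n$ is bounded in $L^3$ near every point that is not an atom. There are three cases.

If there is no atom, $w_n$ is bounded in $L^3(\S)$, so $\nabla\varphi_n$ is bounded in $L^\infty$. Then $w_n=T_{\tau_n}w_n$ is bounded in $W^{1,3}\subset L^\infty$, a contradiction.

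If there is one atom $x_0$, then $\|\mu_n\|_{L^2}\to\infty$ and $\mu_n^2/\|\mu_n\|_{L^2}^2\rightharpoonup\delta_{x_0}$. By \eqref{bapprox}, $\tau_nb\cdot x_0\to\infty$, which is absurd.

If there are two atoms, they carry all the mass, and $\tau\overline K=8$. Let $\chi$ vanish near both. Then \eqref{id} gives $|\int\tau_nK\chi|\le C_\chi\,\mu_n(\supp\chi)\to0$. So $\tau K=0$, again a contradiction.

This proves existence. If $K$ is even and $b=0$, the same argument applies in the subspace of even functions $w$, and these correspond to odd flows.

\medskip
We turn to the second part. Let $U$ be odd, so that $\mu$ is even. Taking $a=e_3$ and $F=s^2$ in \eqref{idz} gives
\[
\frac1{2\pi}\iint\frac{(x_3-y_3)^2}{|x-y|^2}\mu(x)\mu(y)=\int Kx_3^2+8\pi c+(c-4)\int\mu x_3^2 .
\]
The left-hand side does not change if $y$ is replaced by $-y$. The vectors $x-y$ and $x+y$ are orthogonal, so
\[
\frac{(x_3-y_3)^2}{|x-y|^2}+\frac{(x_3+y_3)^2}{|x+y|^2}\le1 .
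\]
The left-hand side is therefore at most $4\pi c^2=\int K+8\pi c$. Hence
\[
(c-4)\int\mu x_3^2\le\int K(1-x_3^2).
\]
Now take $F=s^4$. The kernel on the left of \eqref{idz} is at most $6(x_3^2+y_3^2)$, and the last two terms on the right are nonnegative. Thus $\int Kx_3^4\le12c\int\mu x_3^2$. These two inequalities contradict \eqref{crit}.
\end{proof}

\section{Non-existence for large forces}\label{sec3}

We now remove the symmetry assumption on the solution. The forces that we use push the fluid away from the origin inside a thin double cone.

\begin{theorem}\label{main}
There is an absolute constant $c_*$ with the following property. Let $K$ be admissible, with $c=c(K)\ge c_*$, and assume that
\begin{equation}\label{H}
\supp K\subset\{\rho\le1/c\},\qquad K\le3c^4 .
\end{equation}
If $|b|<c^2$, then \eqref{SNS} has no self-similar solution with force $f_{K,b}$. In particular, there is none with force
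\[
f=\mathrm{p.v.}\ K\Bigl(\frac x{|x|}\Bigr)\frac x{|x|^4}.
\]
\end{theorem}

\begin{remark}
Such functions $K$ exist for every $c>2$. The two caps $\{\rho\le1/c\}$ have total area at least $2\pi c^{-2}$, while $\int K=4\pi c(c-2)<4\pi c^2$. So one can take a multiple of a smooth function of $\rho$ that approximates their indicator function. The force is then odd and axisymmetric without swirl.
\end{remark}

\begin{remark}
In dimension three the point force $b$ is part of the data of \eqref{SNS}. The theorem does not exclude solutions for larger $b$. It says that any self-similar flow driven by $K$ in $\R^3\setminus\{0\}$ needs a large additional force at the origin.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the statement is false. Then there is a sequence of self-similar solutions such that $c\to\infty$, \eqref{H} holds and $|b|<c^2$. We omit the index of the sequence. Implicit constants may now depend on the sequence, but not on the index. Rotations about the $x_3$-axis preserve \eqref{H} and $|b|$, so we may rotate each solution separately.

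\medskip
\emph{Step 1: concentration on a half circle.}
Let $\delta=c^{-1/2}$, and use \eqref{id} with the convex function $h=(x_1^2+x_2^2+\delta^2x_3^2)^{1/2}$. On $\S$ we have $\delta\le h\le1$ and $(\Delta+2)\chi=\Delta_{\R^3}h\le3/\delta$. Also $h\le1/c+\delta$ on $\supp K$. The right-hand side of \eqref{id} is thus $O(c^{3/2})$.

Let $\xi(x)=(x_1,x_2,\delta x_3)/h(x)$, which is a unit vector. Then
\[
\bigl(Dh(x)-Dh(y)\bigr)\cdot(x-y)=\tfrac12\bigl(h(x)+h(y)\bigr)|\xi(x)-\xi(y)|^2 .
\]
Hence $k_h\ge\frac18h(x)|\xi(x)-\xi(y)|^2$. Since $\int\mu=4\pi c$, there is a point $y\in\S$ such that
\[
\int h(x)\,|\xi(x)-\xi(y)|^2\mu(x)\,dx\lesssim c^{1/2}.
\]
After a rotation, $y$ lies on the half circle $\gamma=\{y_2=0,\ y_1\ge0\}$. Then $|x_2|$ and the negative part $(x_1)_-$ are both at most $h(x)|\xi(x)-\xi(y)|$. Therefore
\begin{equation}\label{conc}
\int\bigl(x_2^2+(x_1)_-^2\bigr)\mu\lesssim c^{1/2}.
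\end{equation}
Along a subsequence, $\mu/(4\pi c)$ converges weakly to a probability measure $\nu$ supported on $\gamma$.

\medskip
\emph{Step 2: behavior of $\nu$ at the poles.}
Divide the inequality of Lemma~\ref{atom} by $c^2$ and pass to the limit. As $B_d(x_0)$ is open and $g_d$ is upper semicontinuous, we get
\[
\nu(B_d(x_0))^2\lesssim d^2+\int g_d\,d\nu .
\]
Letting $d\to0$ shows that $\nu$ has no atoms. We claim that
\begin{equation}\label{div}
\int_{\{y_1>0\}}\frac{y_1}{|y-e|^2}\,d\nu(y)=\infty\qquad\text{for }e=\pm e_3 .
\end{equation}

Fix $d<\frac14$ and use \eqref{id} with $\chi=\theta(|x-e|/d)$. Since $\int Kx_3=0$, each of the two caps in \eqref{H} carries at least a third of $\int K$. So $\int K\chi\ge c^2$ for large $c$, whereas $\int\mu(\Delta+2)\chi=O(c/d^2)$.

The field $Dh$ has size $O(d^{-1})$ and Lipschitz constant $O(d^{-2})$. The symmetric kernel $k_h$ vanishes unless $x$ or $y$ lies in $\overline B_{2d}(e)$. For $x\in\overline B_{2d}(e)$ we have
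\[
|k_h(x,y)|\lesssim\frac1{d\,(d+|x-y|)}\lesssim\frac1{d\,(d+|y-e|)} .
\]
Dividing \eqref{id} by $c^2$ and passing to the limit, we obtain, with a constant independent of $d$,
\[
1\lesssim\frac{\nu(\overline B_{2d}(e))}d\int\frac{d\nu(y)}{d+|y-e|}\le2\int_{\overline B_{2d}(e)}\frac{d\nu(y)}{|y-e|}\ \int\frac{d\nu(y)}{|y-e|}.
\]
If $|y-e|^{-1}$ were $\nu$-integrable, the right-hand side would tend to $0$ with $d$. So it is not integrable. On $\gamma$, near $e$, the quantities $y_1$ and $|y-e|$ are comparable. As $\nu(\{e\})=0$, this proves \eqref{div}.

\medskip
\emph{Step 3: the opposite hemisphere is almost empty.}
Although the total mass $4\pi c$ tends to infinity, we show that there is $\kappa\in(0,1)$ such that, with $\lambda=\kappa c$,
\begin{equation}\label{empty}
\mu(\{x_1\le1/\lambda\})\longrightarrow0 .
\end{equation}

Let $a$ be one of the three vectors $e_1$ and $a_\pm=(e_1\pm e_2)/\sqrt2$. Write $s=x\cdot a$, $s'=y\cdot a$, and for $\eta>0$ set
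\[
A(x)=\int_{\{s'>\eta\}}\frac{s'}{|x-y|^2}\,\mu(y)\,dy .
\]
Since $\nu$ is supported on $\gamma$ and has no atoms, there is $\eta_0>0$ with $\nu(\{y_1>2\eta_0\})>0$. On $\gamma$ we have $s'\ge y_1/\sqrt2$, and always $|x-y|\le2$. So we can fix $\kappa\in(0,1)$ such that, for large $c$,
\begin{equation}\label{Alow}
A(x)\ge32\pi\kappa c\qquad\text{for all }x\in\S\text{ and }\eta\le\eta_0 .
\end{equation}

Fix $\eta\le\eta_0$ and $t\in[0,\kappa]$. We apply \eqref{idz} to the convex function
\[
F(s)=\int_s^\infty E,\qquad\text{where }E(s)=\min\bigl(1,e^{-\lambda(s+t)}\bigr).
\]
It satisfies $F''\le\lambda E$. It also satisfies $F-sF'=F+sE\ge-tE$: this is clear for $s\ge-t$, and for $s\le-t$ we have $E=1$ and $F\ge-t-s$. On $\supp K$ we have $s\ge-1/c$, hence $F\lesssim c^{-1}e^{-\lambda t}$. The right-hand side of \eqref{idz} is therefore at most
\[
Cc\,e^{-\lambda t}+2\kappa c\int\mu E,
\]
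with $C$ depending only on $\kappa$.

The integrand on the left of \eqref{idz} is nonnegative and symmetric. If $s\le\eta/2$ and $s'>\eta$, then $s'-s\ge s'/2$, and $E(s')\le e^{-\lambda\eta/2}E(s)\le E(s)/2$ for large $c$. So the left-hand side is at least $\frac1{8\pi}\int_{\{s\le\eta/2\}}\mu EA$.

By \eqref{Alow}, the term $2\kappa c\int_{\{s\le\eta/2\}}\mu E$ is at most half of this quantity. Furthermore $c\int_{\{s>\eta/2\}}\mu E\le4\pi c^2e^{-\lambda\eta/2}\to0$. We conclude that
\begin{equation}\label{key}
\int_{\{s\le\eta/2\}}\mu EA\le C'c\,e^{-\lambda t}+o(1)\qquad\text{as }c\to\infty,
\end{equation}
where $C'$ depends only on $\kappa$.

Let $M>0$ be arbitrary, and take first $a=e_1$ and $t=0$. A point with $\rho\le d$ is within distance $2d$ of a pole $e$. At such a point
\[
A(x)\ge\int_{\{y_1>\eta\}}\frac{y_1}{(|y-e|+2d)^2}\,\mu(y)\,dy .
\]
By \eqref{div} and monotone convergence, we can fix $\eta\le\eta_0$ and $d\le\kappa$ so small that $A\ge Mc$ on $\{\rho\le d\}$ for large $c$. Since $E\ge1/3$ for $s\le1/\lambda$, inequality \eqref{key} gives
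\[
\limsup_{c\to\infty}\mu(\{x_1\le1/\lambda,\ \rho\le d\})\le3C'/M .
\]

On the remaining set $\{x_1\le1/\lambda,\ \rho>d\}$ we have, for large $c$,
\[
\min(x\cdot a_+,x\cdot a_-)=\frac{x_1-|x_2|}{\sqrt2}\le\frac{2/\lambda-\rho}{\sqrt2}\le-\frac d2 .
\]
Use \eqref{key} and \eqref{Alow} with $a=a_\pm$ and $t=d/2$. As $E=1$ for $s\le-d/2$, they show that $\mu(\{x\cdot a_\pm\le-d/2\})\to0$. Since $M$ was arbitrary, \eqref{empty} is proved.

\medskip
\emph{Step 4: the momentum flux.}
By \eqref{empty}, Lemma~\ref{reg} applies with $a=e_1$ and $s_0=\ell=1/(2\lambda)$. Using $K\le3c^4$, we get
\begin{equation}\label{back}
\int_{\{x_1\le1/(2\lambda)\}}\mu^2\lesssim c^2 .
\end{equation}
Let $J=\int_{\{x_1>0\}}\mu^2x_1$. It follows from \eqref{back} that $\|\mu\|_{L^2}^2\lesssim c^2+cJ$. Combining this with \eqref{back} and \eqref{bapprox}, we find
\begin{equation}\label{b1}
b_1\ge J-Cc^2\log(c+J).
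\end{equation}

It remains to bound $J$ from below. By the choice of $\eta_0$ we have $\mu(\{x_1>\eta_0\})\gtrsim c$. By \eqref{conc} we have $\mu(\{|x_2|>Lc^{-1/4}\})\lesssim c/L^2$. So, for $L$ large and fixed, the set
\[
\Sigma=\{x_1>\eta_0,\ |x_2|\le Lc^{-1/4}\}
\]
satisfies $\mu(\Sigma)\gtrsim c$, while its area is $O(c^{-1/4})$. The Cauchy--Schwarz inequality gives
\[
J\ge\eta_0\,\mu(\Sigma)^2/|\Sigma|\gtrsim c^{9/4}.
\]
By \eqref{b1}, $b_1\ge J/2\gtrsim c^{9/4}$ for large $c$. This contradicts $|b|<c^2$.
\end{proof}

\section{Uniqueness and asymptotic profiles}\label{sec4}

In this section we fix $K$ as in Theorem~\ref{main}, and we set
\[
f=f_{K,0},\qquad\widetilde f=\bigl(1-\theta(|x|)\bigr)f .
\]
Both forces have zero mean on spheres, so $\Delta^{-1}f$ and $\Delta^{-1}\widetilde f$ are $O(|x|^{-1})$. They thus satisfy the hypothesis of the $L^{3,\infty}$ existence theorem of \cite{BBIS}, except for smallness. The force $\widetilde f$ is smooth and belongs to $L^{6/5}$. By Leray's method it has at least one smooth solution with finite Dirichlet integral; see \cite{Gal}. We write $U_\lambda=\lambda U(\lambda\cdot)$.

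\begin{theorem}\label{cons}
The following statements hold.
\begin{itemize}
\item The set of solutions in $L^{3,\infty}$ of \eqref{SNS} with force $f$ is either empty or uncountable. It has no isolated point in the topology of $L^2_{\rm loc}$.
\item Let $U$ be any solution with force $\widetilde f$. There is no $V\in L^3_{\rm loc}(\R^3\setminus\{0\})$ such that $U_\lambda\to V$ in $L^2_{\rm loc}(\R^3\setminus\{0\})$ as $\lambda\to\infty$. In particular, $U$ has no expansion
\[
U(x)=\frac1{|x|}V_0\Bigl(\frac x{|x|}\Bigr)+o\Bigl(\frac1{|x|}\Bigr),\qquad|x|\to\infty,
\]
with $V_0\in L^3(\S)$.
\item Let $u(x,t)=t^{-1/2}W(x/\sqrt t)$, with $W\in L^2_{\rm loc}$, be a distributional solution of the non-stationary Navier--Stokes equations in $\R^3\times(0,\infty)$ with force $f$. Then $u(t)$ does not converge in $L^2_{\rm loc}$, as $t\to\infty$, to any element of $L^{3,\infty}$.
\end{itemize}
\end{theorem}

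\begin{remark}
The second statement shows that the far field theorem of \cite{DI} cannot be extended to large forces. This is so however the solution is selected, and whether or not it satisfies the energy equality.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{cons}]
Let $U\in L^{3,\infty}$ be a solution with force $f$. Every $U_\lambda$ is then such a solution, and $\lambda\mapsto U_\lambda$ is continuous in $L^2_{\rm loc}$. The set $\{\lambda\colon U_\lambda=U\}$ is a closed subgroup of $(0,\infty)$. It is proper by Theorem~\ref{main}, hence discrete. So the solutions $U_\lambda$ with $\lambda$ near $1$ are pairwise distinct, and the first statement follows.

For the second, suppose that $U_\lambda\to V$. Then $V$ is homogeneous of degree $-1$, and therefore belongs to $L^{3,\infty}$. The field $U_\lambda$ is a solution with force $(1-\theta(\lambda|x|))f$. Let $\Phi\in C_0^\infty(\R^3)$ be divergence-free and constant near the origin. Since $f$ has zero mean on spheres, for large $\lambda$ we have
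\[
-\int_{\R^3}\bigl(U_\lambda\cdot\Delta\Phi+U_\lambda\otimes U_\lambda:D\Phi\bigr)=\langle f,\Phi\rangle .
\]
The integrand is supported in a fixed annulus, so the same identity holds for $V$.

Taking $\Phi=0$ near the origin shows that $V$ solves \eqref{SNS} in $\R^3\setminus\{0\}$. As in Lemma~\ref{red}, $V$ is then a self-similar solution with force $f_{K,b}$ for some $b$. The identity now gives $b\cdot\Phi(0)=0$. Since $\Phi(0)$ is arbitrary, $b=0$. This contradicts Theorem~\ref{main}.

Finally, suppose that $u(t)\to U\in L^{3,\infty}$. The relation $\lambda u(\lambda x,\lambda^2t)=u(x,t)$ gives $U_\lambda=U$ for all $\lambda>0$. Passing to the limit in the equation for $u(\cdot,t+T)$, $0<t<1$, as $T\to\infty$ shows that $U$ solves \eqref{SNS}. This again contradicts Theorem~\ref{main}.
\end{proof}

\end{document}
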